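\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\mc}{mincut}
\DeclareMathOperator{\spn}{span}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\sm}{\setminus}
\hideLIPIcs
\nolinenumbers

\title{Optimal Vertex Cut Sparsifiers in Directed Acyclic Graphs via the Product Rule}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Vertex Cut Sparsifiers in DAGs via the Product Rule}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Sparsification and spanners}
\keywords{vertex sparsifier, closest cut, path matrix}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed acyclic graph with two sets $S,T$ of at most $k$ terminals each. He, Li and Wahlstr\"om (ESA 2021) showed that the values of the minimum vertex cuts between all subsets of $S$ and $T$ are preserved by a graph on $O(k^2)$ vertices. This graph retains the closest min-cuts and can be found in randomized near-linear time. Their proof applies ordered representative families to a direct sum of two gammoids.

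We give a shorter proof by differentiation. Put a variable on each edge, and let $M$ be the $S\times T$ matrix of path sums. The product rule shows that each non-terminal on a closest min-cut contributes a new linearly independent derivative of $M$. As $M$ has at most $k^2$ entries, there are at most $k^2$ such vertices. The argument uses no matroids, no auxiliary graphs and no disjoint paths. It also saves a factor of $k$ in the time needed to find these vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges, and let $S,T\subseteq V$ be terminal sets of size at most $k$, which may overlap. A \emph{vertex cut sparsifier} is a graph that contains the terminals and has the same minimum $(X,Y)$-vertex cut value as $G$ for all $X\subseteq S$ and $Y\subseteq T$. Cuts may use terminals.

The cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW} gives a sparsifier with $O(k^3)$ vertices. For directed acyclic graphs (DAGs), He, Li and Wahlstr\"om~\cite{HLW} obtained the optimal bound $O(k^2)$, together with a near-linear-time algorithm. They did so by finding $O(k^2)$ vertices that cover the \emph{closest} min-cut of every pair $(X,Y)$.

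In this paper we derive their result from the product rule. Give each edge $e$ a variable $x_e$, and let $M(s,t)$, for $s\in S$ and $t\in T$, be the sum over all $s$--$t$ paths of the product of the variables on the path. Let $D_v$ be the derivative in a generic direction with respect to the variables on the edges leaving $v$. Scan the vertices in topological order, and call $v$ a \emph{pivot} if the matrix $D_vM$ is not a linear combination of the earlier matrices $D_uM$. There are at most $|S||T|$ pivots. Our proof rests on the following statement.

\begin{theorem}\label{thm:pivot}
Let $G$ be a DAG, $X\subseteq S$ and $Y\subseteq T$. Every vertex of the minimum $(X,Y)$-cut closest to $Y$ is a pivot or belongs to $Y$.
\end{theorem}

The pivots can be found by Gaussian elimination at a random point, and this yields the main theorem of~\cite{HLW}.

\begin{theorem}[He, Li and Wahlstr\"om]\label{thm:main}
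Every DAG with terminal sets of size at most $k$ has a vertex cut sparsifier on $O(k^2)$ vertices, and a randomized algorithm finds one with high probability in time $\tilde O((m+n)k^{O(1)})$. Some DAGs require $\Omega(k^2)$ vertices.
\end{theorem}

Informally, the reason for the bound is a count of degrees of freedom. If $v$ lies on a closest min-cut, then the vector of path sums from $v$ to $Y$ lies in the row space of the submatrix $M[X,Y]$. Once $M$ and the variables of all later edges are known, this is a nontrivial linear equation on the variables leaving $v$. So knowing $M$ removes one degree of freedom at each such vertex, and $k^2$ entries can remove only $k^2$ degrees of freedom. Differentiation turns this count into a proof of a few lines.

The proof in~\cite{HLW} has more steps. It builds one gammoid on $G$ and another on the reverse of $G$, extended by sink-only copies of the vertices. It shows by Menger's theorem that closest cuts admit certain systems of almost disjoint paths. It then designs an independent set for each cut and each vertex on it, analyses the extensions of this set in four cases, and applies the weighted representative family theorem of Fomin et al.~\cite{FLPS}. We need none of these steps, and Theorem~\ref{thm:pivot} is proved without citing any result. Moreover, the random substitution has to preserve a single determinant rather than a whole matroid. Field elements therefore need $O(\log n)$ bits rather than $O(k\log n)$, and the running time drops from $\tilde O(nk^{2\omega-1}+mk^2)$ to $\tilde O(nk^{2\omega-2}+mk^2)$, where $\omega$ is the matrix multiplication exponent.

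\subparagraph*{Related work.}
The plan of covering closest min-cuts by one greedy pass in topological order comes from~\cite{HLW}, and our algorithm is essentially theirs. The contribution here is the proof that it works. Koana and Kumabe~\cite{KK} recently derandomized the cubic cut-covering lemma. Their account of the earlier method simplifies the representative family step to a basis computation in a tensor product, but retains the gammoids and the sink-only copies.

Path matrices go back to Mason~\cite{Mason} and Lindstr\"om~\cite{Lin}, and it is classical that their ranks are min-cut values. The link between closest cuts and spans appears, in the language of gammoids, in~\cite{KW}. Our Lemma~\ref{lem:close} reproves both facts directly, in the spirit of Edmonds' algebraic treatment of bipartite matching~\cite{Edm}. The use of derivatives to turn algebraic dependence into linear dependence is also classical; see Ingleton~\cite{Ing}.

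\section{Preliminaries}\label{sec:prel}

From now on $G$ is a DAG without parallel edges, and $<$ is a fixed topological order, so $v<w$ for every edge $vw$. A path may consist of one vertex. Since $G$ is acyclic, every walk in $G$ is a path.

\begin{definition}[Vertex Cut]
For $X,Y\subseteq V$, an \emph{$(X,Y)$-cut} is a set of vertices that meets every path from $X$ to $Y$. The least size of such a set is $\mc_G(X,Y)$. A minimum $(X,Y)$-cut $C$ is \emph{closest to $Y$} if $C$ is the only minimum $(C,Y)$-cut.
\end{definition}

\begin{definition}[Vertex Cut Sparsifier]
A directed graph $H$ with $S\cup T\subseteq V(H)$ is a \emph{vertex cut sparsifier} of $G$ if $\mc_H(X,Y)=\mc_G(X,Y)$ whenever $X\subseteq S$ and $Y\subseteq T$.
\end{definition}

Fix any prime $p$, and let $K$ be the field of rational functions over $\FF_p$ in indeterminates $x_e,y_e$ ($e\in E$). All spans and linear combinations are over $K$. Derivatives are formal, and they act on vectors and matrices entry by entry.

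\begin{definition}[Path Matrix]
The \emph{weight} of a path is the product of $x_e$ over its edges. Let $N(u,v)$ be the total weight of all paths from $u$ to $v$; in particular, $N(v,v)=1$. The \emph{path matrix} is $M=(N(s,t))_{s\in S,\,t\in T}$.
\end{definition}

\begin{definition}[Pivot]
For $v\in V$, let
\[
D_v=\sum_{w:\,vw\in E}y_{vw}\,\frac{\partial}{\partial x_{vw}}.
\]
The vertex $v$ is a \emph{pivot} if $D_vM\notin\spn\{D_uM: u<v\}$.
\end{definition}

The matrices $D_vM$ of the pivots are linearly independent in $K^{S\times T}$, so there are at most $|S||T|$ pivots. Finding them is routine. (The two statements marked $\bigstar$ are proved in the appendix.)

\begin{lemma}[$\bigstar$ Computing the Pivots]\label{lem:compute}
Using $O(mk+nk^{2\omega-2})$ operations in $\FF_p$, a randomized algorithm outputs a set of at most $|S||T|$ vertices, which is the set of pivots with probability at least $1-n^2/p$.
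\end{lemma}

We use only one fact about derivatives.

\begin{lemma}[Product Rule]\label{lem:product}
Let $D$ be a linear combination of partial derivatives, and let $z_1,\dots,z_r$ be vectors with $Dz_i=0$ for all $i$. Then $D$ maps $\spn\{z_1,\dots,z_r\}$ into itself.
\end{lemma}
\begin{proof}
For $\mu_1,\dots,\mu_r\in K$ we have $D(\sum_i\mu_iz_i)=\sum_i(D\mu_i)z_i$.
\end{proof}

\section{Vertex Cut Sparsifier for DAGs}\label{sec:main}

Fix $X\subseteq S$ and $Y\subseteq T$. We first describe their closest min-cut algebraically.

\begin{definition}[Boundary]
For $v\in V$, let $b_v=(N(v,t))_{t\in Y}\in K^Y$. Define
\begin{align*}
W&=\spn\{b_s:s\in X\},\\
L&=\{v\in V: b_v\in W\},\\
C&=\{v\in L: v\in Y\text{ or $v$ has an out-neighbour outside }L\}.
\end{align*}
\end{definition}

Grouping paths by their first edge gives
\begin{equation}\label{eq:rec}
b_v=\sum_{w:\,vw\in E}x_{vw}\,b_w\qquad\text{for }v\notin Y.
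\end{equation}
A path that starts at $v$ never visits an earlier vertex, so
\begin{equation}\label{eq:early}
D_ub_v=0\qquad\text{for }u<v.
\end{equation}

\begin{lemma}[Escape Lemma]\label{lem:escape}
If $v\in C\sm Y$, then $b_v\in W$ but $D_vb_v\notin W$.
\end{lemma}
\begin{proof}
By the definition of $C$, we have $b_v\in W$, and $v$ has an out-neighbour $w^*$ with $b_{w^*}\notin W$. By \eqref{eq:rec} and \eqref{eq:early}, $D_vb_v=\sum_{w}y_{vw}b_w$. No vector $b_u$ involves the variables $y_e$. Hence $\partial/\partial y_{vw^*}$ maps $W$ into $W$ by Lemma~\ref{lem:product}, while it maps $D_vb_v$ to $b_{w^*}\notin W$.
\end{proof}

\begin{lemma}[Closest Cut Lemma]\label{lem:close}
$C$ is a minimum $(X,Y)$-cut, and it is the only one that is closest to $Y$.
\end{lemma}
\begin{proof}
On any path from $L$ to $Y$, the last vertex in $L$ belongs to $C$. Thus $C$ is an $(L,Y)$-cut. Since $X\subseteq L$, it is an $(X,Y)$-cut.

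The vectors $b_c\in W$ with $c\in C$ are linearly independent. Otherwise some $v\in C$ has $b_v\in\spn\{b_c:c\in C,\ c>v\}$. If $v\in Y$, this fails in coordinate $v$, where $b_v$ is $1$ and each later $b_c$ is $0$. If $v\notin Y$, then \eqref{eq:early} and Lemma~\ref{lem:product} put $D_vb_v$ in the same span, hence in $W$, contrary to Lemma~\ref{lem:escape}. So $|C|\le\dim W$.

Let $C'$ be any $(X,Y)$-cut. Splitting each path from $X$ to $Y$ at its first vertex in $C'$ shows that $W\subseteq\spn\{b_c:c\in C'\}$. Hence $|C'|\ge\dim W\ge|C|$, and $C$ is minimum. If $C'$ is minimum too, this inclusion of spaces is an equality. Thus \emph{every minimum $(X,Y)$-cut lies in $L$}.

Now let $C'$ be a minimum $(X,Y)$-cut closest to $Y$. As $C'\subseteq L$, the set $C$ is a $(C',Y)$-cut of size $|C'|$, so $C=C'$. Finally, to see that $C$ is closest, let $C''$ be a minimum $(C,Y)$-cut. It is an $(X,Y)$-cut of size at most $|C|$, so it lies in $L$. By \eqref{eq:rec}, every vertex outside $L\cup Y$ has an out-neighbour outside $L$. Each $v\in C$ therefore starts a path to $Y$ that meets $L$ only in $v$. This forces $v\in C''$, and so $C''=C$.
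\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
By Lemma~\ref{lem:close}, the cut in question is $C$. Suppose that $v\in C\sm Y$ is not a pivot. Then there are $\lambda_u\in K$ such that
\[
D=D_v-\sum_{u<v}\lambda_uD_u\qquad\text{satisfies}\qquad DM=0 .
\]
The space $W$ is spanned by the rows of a submatrix of $M$, so $D$ maps $W$ into $W$ by Lemma~\ref{lem:product}. But $Db_v=D_vb_v$ by \eqref{eq:early}, and this contradicts Lemma~\ref{lem:escape}.
\end{proof}

The upper bound in Theorem~\ref{thm:main} now follows, in the stronger form that includes closest cuts.

\begin{theorem}\label{thm:real}
Every DAG $G$ with terminal sets $S,T$ of size at most $k$ has a set $P$ of at most $|S||T|+|S\cup T|$ vertices that contains, for all $X\subseteq S$ and $Y\subseteq T$, the minimum $(X,Y)$-cut closest to $Y$. For any constant $\gamma>0$, such a set can be found with probability at least $1-n^{-\gamma}$ in time $\tilde O(mk+nk^{2\omega-2})$. A vertex cut sparsifier on $P$ can then be built in time $O((m+n)k^2)$.
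\end{theorem}
\begin{proof}
Choose a prime $p\ge n^{\gamma+2}$ with $O(\log n)$ bits, and let $P$ consist of the terminals and the pivots. The pivots do not depend on $X$ or $Y$, so Theorem~\ref{thm:pivot} gives the covering property. Lemma~\ref{lem:compute} gives the running time.

As in~\cite{KW,HLW}, let $H$ be the graph on $P$ that has an edge $uv$, for $u\ne v$, whenever $G$ has a path from $u$ to $v$ with no internal vertex in $P$. One graph search from each vertex of $P$ constructs $H$. For $Z\subseteq P$, a path between terminals in $G-Z$ shortens to a path in $H-Z$, and a path in $H-Z$ expands to a path in $G-Z$. So the $(X,Y)$-cuts of $H$ are exactly the $(X,Y)$-cuts of $G$ that lie in $P$. One of them is minimum in $G$, and hence $\mc_H(X,Y)=\mc_G(X,Y)$.
\end{proof}

We close the section with two remarks. First, reversing all edges gives the same result for the min-cuts closest to $X$.

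Second, the link with~\cite{HLW} can be seen from formula~\eqref{eq:rankone} in the appendix, which writes $D_vM$ as a product of two vectors. The first factor represents $v$ in a gammoid on $G$. The second represents a sink-only copy of $v$ in a gammoid on the reversed graph. In~\cite{HLW} these two gammoids are represented separately, and each factor needs its own argument about disjoint paths. When both use the same edge variables, the product becomes a derivative of $M$. The proof of Theorem~\ref{thm:pivot} then has no need to look at the factors.

\section{Lower Bound Construction}\label{sec:lower}

For completeness we include the lower bound in Theorem~\ref{thm:main}. The graph is due to Kratsch and Wahlstr\"om (arXiv version of~\cite{KW}), and the argument follows~\cite{HLW}. The separate lower bound of~\cite{HLW} for undirected edge cuts is not part of Theorem~\ref{thm:main}, and we do not revisit it.

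\begin{lemma}[$\bigstar$]\label{lem:lower}
Let $q=\lfloor k/2\rfloor$. Let $S$ and $T$ be disjoint sets, partitioned into pairs $A_1,\dots,A_q$ and $B_1,\dots,B_q$ respectively. For all $i,j\le q$, add a vertex $w_{ij}$ with edges from both vertices of $A_i$ and edges to both vertices of $B_j$. Every vertex cut sparsifier of this DAG has at least $q^2$ vertices.
\end{lemma}

\section{Conclusions}

We have shown that the closest min-cuts of a DAG use at most $|S||T|$ non-terminals, because each of these contributes a new derivative of the path matrix. This gives a self-contained proof of the theorem of He, Li and Wahlstr\"om, with a slightly better running time.

They conjecture that $O(k^2)$ vertices also suffice for general directed graphs, and our argument does not settle this. The path matrix is still defined there, as a sum over walks. However, the triangular structure~\eqref{eq:early} is lost, and we do not know what should replace it.

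\section*{Appendix}

\paragraph*{Proof of Lemma~\ref{lem:compute}}
\begin{proof}
Let $J$ be the $n\times|S||T|$ matrix whose rows are the flattened matrices $D_vM$, in topological order. The pivots form its \emph{row rank profile}, that is, the set of rows that are not spanned by earlier rows. The algorithm substitutes independent uniform elements of $\FF_p$ for all variables and returns the row rank profile of the resulting matrix. This set always has size at most $|S||T|$.

The pivot rows of $J$ contain a nonzero minor that uses all of them. It is a polynomial of degree at most $n^2$, since it has at most $n$ rows and each entry has degree at most $n$. By the Schwartz--Zippel lemma~\cite{Sch,Zip}, a nonzero polynomial of degree at most $d$ vanishes at a uniform point with probability at most $d/p$. So with probability at least $1-n^2/p$, the pivot rows stay independent. Substitution never increases rank, so in this case every initial segment of rows keeps its rank, and the output is correct.

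For the running time, let $a_v=(N(s,v))_{s\in S}$ and $r_v=(N(v,t))_{t\in T}$. A path through the edge $vw$ consists of a path to $v$, that edge, and a path from $w$. Hence
\begin{equation}\label{eq:rankone}
D_vM=a_v\Bigl(\sum_{w:\,vw\in E}y_{vw}\,r_w\Bigr)^{\!\top}.
\end{equation}
We also have $a_v=\mathbf 1_v+\sum_{uv\in E}x_{uv}a_u$ and $r_v=\mathbf 1_v+\sum_{vw\in E}x_{vw}r_w$, where $\mathbf 1_v$ is the indicator vector of $v$ restricted to $S$ or $T$, respectively. One forward and one backward pass therefore evaluate $J$ in $O(mk+nk^2)$ operations.

Plain Gaussian elimination finds the row rank profile in $O(nk^4)$ operations, which already suffices for Theorem~\ref{thm:main}. For the stated bound, we use that the row rank profile of an $n\times d$ matrix can be computed in $O(nd^{\omega-1})$ field operations~\cite{JPS}, with $d\le k^2$.
\end{proof}

\paragraph*{Proof of Lemma~\ref{lem:lower}}
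\begin{proof}
Let $H$ be a sparsifier. Since $\mc_G(A_i,B_j)=1$, a single vertex $z_{ij}$ separates $A_i$ from $B_j$ in $H$. Suppose that $z_{ij}=z_{i'j'}$ with $(i,j)\ne(i',j')$, and put $I=\{i,i'\}$ and $J=\{j,j'\}$. Then $\{z_{ab}:a\in I,\ b\in J\}$ has fewer than $|I||J|$ vertices and separates $\bigcup_{a\in I}A_a$ from $\bigcup_{b\in J}B_b$ in $H$. But $|I|,|J|\le2$, so $G$ has $|I||J|$ disjoint paths between these sets, one through each $w_{ab}$. This contradiction shows that the $q^2$ vertices $z_{ij}$ are distinct.
\end{proof}

\end{document}
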